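\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\td}{td}

\title[Schanuel's property over generic extensions]{Algebraic independence and Schanuel's property over mutually generic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be generic over $V$ for an arbitrary product of forcing notions, and let $K$ be the field generated by the reals of any family of subproduct extensions. We prove that either every real of $V[G]$ already lies in one of these extensions, or von Neumann's numbers witness that $\R$ has transcendence degree continuum over $K$. We also prove that the analogue of Schanuel's conjecture holds over $K$. The first result extends a theorem of Schilhan on finite products whose factors add reals. The second confirms his suggestion that $e^{r_0\cdots r_{n-1}}$ is an explicit transcendental. Both results hold for mutually random reals as well.
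\end{abstract}

\maketitle

\section{Introduction}

This paper determines exactly when the reals of a product extension have maximal transcendence degree over the reals of a family of subproducts, and it settles the problem raised at the end of Schilhan's paper \cite{Schilhan}. We take for granted the basics of forcing, of transcendence degrees and of descriptive set theory, including Shoenfield absoluteness.

Let $\PP$ be the product of forcing notions $\langle \PP_i : i\in I\rangle$, with supports in some ideal on $I$ that contains the finite sets. Let $G$ be $\PP$-generic over $V\models\mathrm{ZFC}$. For $a\subseteq I$ in $V$, write $G_a$ for the restriction of $G$ to the coordinates in $a$. Let $\A\in V[G]$ be any non-empty family of such sets $a$, and put
$$S_\A=\bigcup_{a\in\A}\R\cap V[G_a].$$
Let $L_\A$ be the additive group and $K_\A$ the field generated by $S_\A$. Note that $L_\A$ is a vector space over $\R^V$. Finally, for $t>0$, consider von Neumann's number
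$$\nu(t)=\sum_{k=0}^\infty \frac{2^{2^{\lfloor tk\rfloor}}}{2^{2^{k^2}}}.$$

Here is the first of our two main results.

\begin{thm}\label{thm:main}
In $V[G]$, the numbers $\nu(t)$ with $t>0$ and $t\notin S_\A$ are algebraically independent over $K_\A$. Either $S_\A=\R$, or $\R$ has transcendence degree $\cc$ over $K_\A$. For countable $\A$, the latter holds if and only if no single $V[G_a]$, $a\in\A$, contains all reals.
\end{thm}

Earlier work concerns the case where $I=n$ is finite, $\A$ consists of the proper subsets of $n$, and every factor adds a real. For $n=1$ the transcendence degree was found by De Bondt and by Glazer, see \cite{FS}. Fatalini and Schindler \cite{FS}, answering a question from \cite{KS}, handled $n$ Cohen reals. Schilhan \cite[Theorem~1.1]{Schilhan} then allowed arbitrary factors adding reals, and his is the strongest previous result known to us.

Theorem~\ref{thm:main} allows any index set and any family $\A$, replaces the assumption on the factors by a necessary and sufficient condition, and gives one explicit independent set that works for all forcing notions. It covers, for instance, all proper subproducts of a product of $\omega$ many forcing notions adding reals.

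There are new cases for finite products too. Under CH, let $\PP_0,\PP_1,\PP_2$ shoot clubs through three disjoint stationary subsets of $\omega_1$, as in \cite{BHK}. None of them adds a real. Any two together collapse $\omega_1$, after which the third is countable and adds a Cohen real. So the transcendence degree over the three two-fold products is $\cc$.

The second result says that the exponential function is as transcendental over $K_\A$ as Schanuel's conjecture predicts it to be over $\Q$. It uses no unproved hypothesis. We write $\td$ for transcendence degree.

\begin{thm}\label{thm:schanuel}
In $V[G]$, let $z_1,\dots,z_k$ be reals that are $\Q$-linearly independent modulo $L_\A$. Then
$$\td(z_1,\dots,z_k,e^{z_1},\dots,e^{z_k}/K_\A)\geq k.$$
\end{thm}

One has to work modulo $L_\A$, since $z$ and $e^z$ both belong to $K_\A$ when $z\in L_\A$. For $z$ algebraic over $K_\A$, the theorem shows that $e^z$ is algebraic over $K_\A$ exactly when $z\in L_\A$. In particular we obtain the following, whose first assertion is proposed in the closing remark of \cite{Schilhan}.

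\begin{cor}\label{cor:exp}
Let $I=n\geq 2$, let $\A$ consist of the proper subsets of $n$, and let $r_i\in V[G_i]\setminus V$ be a real for each $i<n$. Then $e^{r_0\cdots r_{n-1}}$ is transcendental over $K_\A$. Moreover, if $T\subseteq\R^V$ is $\Q$-linearly independent, then the numbers $e^{t r_0\cdots r_{n-1}}$, $t\in T$, are algebraically independent over $K_\A$.
\end{cor}

Our starting point is an idea of Schilhan \cite[Lemmas~3.5 and~4.3]{Schilhan}: on a grid with $m^n$ points, parameters from proper subproducts take only $O(m^{n-1})$ values. He exploits this through $C^1$ maps, Lebesgue measure and De Bondt's really closed fields. We count dimension in a pregeometry instead, and we form the grid from actual copies of the generic filters. (Such duplication is a familiar device in other contexts, see e.g.\ \cite{Zapletal}.) This needs no analysis, and it applies equally to $\mathbb{C}$, $\Q_p$ and every other uncountable Polish field.

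Theorem~\ref{thm:schanuel} needs two further ingredients. One is Ax's theorem \cite{Ax}, in the form given by Kirby \cite{Kirby}. The other is Proposition~\ref{prop:descent}, which removes an auxiliary generic from an additive decomposition of a real, for arbitrary forcing notions.

Section~2 collects the facts we need about pregeometries and exponentiation. Section~3 treats the proper subproducts of a finite product, and Section~4 deduces the results above. In Section~5 we extend them to random reals and show that they fail for general pairs of intermediate models.

\section{Preliminaries}

A \emph{pregeometry} on a set $X$ is a closure operator $\cl$ of finite character with the exchange property. It comes with notions of independence and of dimension $\dim(A/B)$ over a set $B$.

\begin{definition}
A pregeometry on a Polish space $X$ is \emph{analytic} if, for each $k$, the set $\{(x,\bar y)\in X\times X^k : x\in\cl(\bar y)\}$ is analytic.
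\end{definition}

The main example is relative algebraic closure in $\R$, where dimension is transcendence degree. Polish spaces and analytic sets coded in $V$ are reinterpreted in generic extensions as usual. We identify a point of a Polish space with the subset of $\omega$ that lists its basic neighbourhoods.

\begin{lemma}\label{lem:pregeometry}
Let $\cl$ be an analytic pregeometry on $X$.
\begin{enumerate}
\item In any generic extension, $\cl$ is still a pregeometry, and every independent analytic set is still independent.
\item If $X$ is uncountable and finite sets have countable closures, then there is a continuous injection $\iota\colon 2^\omega\to X$ with independent range.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Written out for finite tuples, the axioms of a pregeometry are universally quantified implications between analytic conditions, so they are $\mathbf{\Pi}^1_2$. Independence of an analytic set is $\mathbf{\Pi}^1_1$.

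(2) Fix a Cantor set $Y\subseteq X$. Each set $\{(x,\bar y)\in Y\times Y^k: x\in\cl(\bar y)\}$ has the Baire property and has countable sections at all $\bar y$. It is therefore meagre, by the Kuratowski--Ulam theorem. Mycielski's theorem \cite[19.1]{Kechris} gives a Cantor subset of $Y$ from which no tuple of distinct points lies in any of these sets.
\end{proof}

For algebraic independence in $\R$ there is a classical explicit example.

\begin{lemma}[von Neumann \cite{vN}]\label{lem:vN}
The numbers $\nu(t)$, $t>0$, are algebraically independent over $\Q$.
\end{lemma}

The function $\nu$ is strictly increasing. Hence its range is analytic, and $t$ is the supremum of the positive rationals $q$ with $\nu(q)\leq\nu(t)$. So $t$ and $\nu(t)$ belong to the same transitive models of ZFC.

A subfield $F\subseteq\R$ closed under $\exp$ is \emph{exponentially algebraically closed} in $\R$ if it contains the coordinates of every real solution, with non-zero Jacobian determinant, of a system of $l$ exponential polynomial equations in $l$ unknowns with coefficients in $F$. Kirby \cite[Theorem~1.2]{Kirby} derives from Ax's theorem that, for such $F$,
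$$\td(z_1,\dots,z_k,e^{z_1},\dots,e^{z_k}/F)\geq k$$
whenever $z_1,\dots,z_k$ are $\Q$-linearly independent modulo $F$.

\begin{lemma}\label{lem:ax}
In any generic extension of $V$, this inequality holds for $F=\R^V$.
\end{lemma}

\begin{proof}
Consider a system with coefficients in $\R^V$ and a solution with non-zero Jacobian determinant. It is the only solution in some rational box. By $\mathbf{\Sigma}^1_1$-absoluteness that box contains a solution from $V$. So $\R^V$ is exponentially algebraically closed.
\end{proof}

The last fact we need is a standard property of products.

\begin{lemma}\label{lem:intersection}
If $a,b\subseteq I$ are in $V$, then every subset of $\omega$ in $V[G_a]\cap V[G_b]$ belongs to $V[G_{a\cap b}]$.
\end{lemma}

\begin{proof}
Working over $V[G_{a\cap b}]$, we may assume that $a$ and $b$ are disjoint. If $(p,q)$ forces $\dot x=\dot y\subseteq\omega$, where $\dot x$ is a name for the first factor and $\dot y$ for the second, then $p$ decides each statement $k\in\dot x$.
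\end{proof}

\section{Finitely many generics}

In this section $\PP=\PP_0\times\dots\times\PP_{n-1}$ with $n\geq1$, and $\A$ is the family of proper subsets of $n$. We omit the subscript $\A$. We write $\PP_{-i}$ and $G_{-i}$ for the product and the filter without coordinate $i$. When a Polish space $X$ is under discussion, $S$ denotes $\bigcup_{i<n}X\cap V[G_{-i}]$. Nothing is assumed about the factors.

\begin{definition}
Let $m\geq1$. An \emph{$m$-grid} is a generic $\langle G_i^j : i<n,\ j<m\rangle$ over $V$ for $\prod_{i<n}\PP_i^m$. It is \emph{below} $p\in\PP$ if $p_i\in G_i^j$ for all $i,j$. For $h\colon n\to m$ we put
$$G^h=\prod_{i<n}G_i^{h(i)},\qquad H^h=\langle G_i^j : i<n,\ j\neq h(i)\rangle,$$
and we write $x^h$ for the evaluation of a $\PP$-name $\dot x$ by $G^h$.
\end{definition}

For a grid below $p$, each $G^h$ is $\PP$-generic over $V$ and contains $p$, and $H^h$ is generic over $V[G^h]$ for a forcing notion in $V$. If $\dot u$ is a $\PP_{-i}$-name, then $u^h$ does not depend on $h(i)$. Also,
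\begin{equation}\label{eq:other}
h'(i)\neq h(i)\quad\text{implies}\quad V[G^{h'}]\subseteq V[G^h_{-i}][H^h].
\end{equation}

\begin{lemma}\label{lem:count}
Let $\cl$ be an analytic pregeometry on $X$, coded in $V$. Let $\dot x_1,\dots,\dot x_k$ be names for points $x_1,\dots,x_k$ of $X$ in $V[G]$, and let $d=\dim(x_1,\dots,x_k/S)$. Then there are $p\in G$ and $c\in\omega$ such that, for every $m\geq1$ and every $m$-grid below $p$,
$$\dim\{x_l^h : 1\leq l\leq k,\ h\colon n\to m\}\leq dm^n+cm^{n-1}.$$
\end{lemma}

\begin{proof}
After reordering, there are $u_1,\dots,u_c\in S$ such that every $x_l$ lies in $\cl(x_1,\dots,x_d,u_1,\dots,u_c)$. Each $u_j$ has a $\PP_{-i}$-name for some $i$. Let $p\in G$ force the relations just stated, using these names.

In a grid below $p$, the relations hold in each $V[G^h]$. Being analytic, they persist to the extension by the whole grid. So all $x_l^h$ lie in the closure of the points $x_l^h$ with $l\leq d$ together with the points $u_j^h$. There are at most $dm^n$ of the former and at most $cm^{n-1}$ of the latter.
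\end{proof}

\begin{prop}\label{prop:indep}
Let $\cl$ be an analytic pregeometry on $X$ and $P\subseteq X$ an independent analytic set, both coded in $V$. Then in $V[G]$ the set $P\setminus S$ is independent over $S$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_k$ be distinct points of $P\setminus S$, and take $d,p,c$ as in Lemma~\ref{lem:count}. We may assume that $p$ forces the $\dot x_l$ to be distinct points of $P\setminus S$. Consider an $m$-grid below $p$ with $m>c$.

We claim that the points $x_l^h$ are pairwise distinct. For a fixed $h$ this is forced by $p$. Suppose that $x_l^h=x_{l'}^{h'}$ and $h(i)\neq h'(i)$. By \eqref{eq:other}, this point lies in both $V[G^h]$ and $V[G^h_{-i}][H^h]$. By Lemma~\ref{lem:intersection} it lies in $V[G^h_{-i}]$, contrary to the choice of $p$.

All these points belong to $P$, which is still independent. Hence $km^n\leq dm^n+cm^{n-1}$. As $m>c$, this gives $k\leq d$.
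\end{proof}

We want to run the same count with Lemma~\ref{lem:ax} in the role of the independent set. For this, reals that are linearly independent modulo $L$ must have linearly independent copies in a grid. The next definition and lemma prepare the proof of that fact.

\begin{definition}
For a $\PP$-name $\dot z$ for a real, the \emph{mixed difference} $\Delta\dot z$ is the name, in the forcing that adds a $2$-grid, for
$$\sum_{h\colon n\to 2}(-1)^{h(0)+\dots+h(n-1)}z^h.$$
A name is \emph{split of size at most $M$} if it is forced to equal $\dot u_0+\dots+\dot u_{n-1}$, where each $\dot u_i$ is a $\PP_{-i}$-name for a real and $\Vdash|\dot u_i|\leq M$.
\end{definition}

The operation $\Delta$ is linear, and it vanishes on split names. To start an induction we also allow $n=0$ in this definition. Then $\PP$ is trivial, $\Delta\dot z=\dot z$, and the only split name is $0$.

\begin{lemma}\label{lem:approx}
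For each $n\geq0$ there is an integer $C_n\geq1$ with the following property. Let $\PP$ be any product of $n$ forcing notions, let $M,\varepsilon>0$, and suppose that $\Vdash|\dot z|\leq M$ and $\Vdash|\Delta\dot z|\leq\varepsilon$. Then there is a split name $\dot u$ of size at most $C_nM$ such that $\Vdash|\dot z-\dot u|\leq C_n\varepsilon$.
\end{lemma}

\begin{proof}
We use induction on $n$, proving the statement simultaneously for $V$ and all its generic extensions. We can take $C_0=1$. Let $n\geq1$ and write $C=C_{n-1}$.

Choose $q\in\PP$ and $t\in\R^V$ with $|t|\leq M$ and $q\Vdash|\dot z-t|\leq\varepsilon$. For $k\leq n$, let $q^k$ be $q$ with its first $k$ coordinates replaced by the trivial condition. Define integers by $\alpha_0=\beta_0=1$ and
$$\alpha_{k+1}=\alpha_k+C(1+n\alpha_k),\qquad \beta_{k+1}=C(1+2^{n-1}\beta_k).$$
We construct names $\dot z_k$, for $k\leq n$, such that
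\begin{enumerate}
\item $\dot z-\dot z_k$ is split of size at most $\alpha_kM$,
\item $q^k\Vdash|\dot z_k|\leq\beta_k\varepsilon$.
\end{enumerate}
Since $q^n$ is trivial, $\dot u=\dot z-\dot z_n$ and $C_n=\max(\alpha_n,\beta_n)$ will then be as required.

Put $\dot z_0=\dot z-t$. Suppose that $\dot z_k$ is given and $k<n$. By (1), it is forced that $|\dot z_k|\leq(1+n\alpha_k)M$ and $\Delta\dot z_k=\Delta\dot z$. Let
$$\PP'=\prod_{i\neq k}\{p\in\PP_i : p\leq q^k_i\}.$$
Let $G_k^0$ be any $\PP_k$-generic filter over $V$; it need not contain $q_k$. In $V[G_k^0]$, partial evaluation of $\dot z_k$ gives a $\PP'$-name $\dot y$. We claim that, over $V[G_k^0]$,
\begin{equation}\label{eq:small}
\Vdash|\Delta\dot y|\leq(1+2^{n-1}\beta_k)\varepsilon,
\end{equation}
where $\Delta$ now refers to the $n-1$ factors of $\PP'$.

To see this, take any $2$-grid for $\PP'$ over $V[G_k^0]$. Over the resulting model, take a $\PP_k$-generic $G_k^1$ containing $q_k$. Altogether we obtain a $2$-grid for $\PP$ over $V$. In the value of $\Delta\dot z_k$, the terms with $h(k)=0$ add up to the value of $\Delta\dot y$. For each of the $2^{n-1}$ terms with $h(k)=1$ we have $q^k\in G^h$, so by (2) the term has absolute value at most $\beta_k\varepsilon$. The whole sum has absolute value at most $\varepsilon$, and \eqref{eq:small} follows.

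By the induction hypothesis in $V[G_k^0]$, there is a split $\PP'$-name $\sum_{i\neq k}\dot v_i$, of size at most $C(1+n\alpha_k)M$, that is forced to be within $\beta_{k+1}\varepsilon$ of $\dot y$. As $G_k^0$ was arbitrary, the maximal principle provides $\PP_k$-names in $V$ for the $\dot v_i$. Each $\dot v_i$ thus becomes a $\PP_{-i}$-name in $V$, defined below $q^{k+1}\restriction(n\setminus\{i\})$. We give it the value $0$ whenever that condition is not in the generic filter. Then $\dot z_{k+1}=\dot z_k-\sum_{i\neq k}\dot v_i$ satisfies (1) and (2).
\end{proof}

We now iterate this approximation, as in the proof of the open mapping theorem; compare the cohomological argument in \cite[Theorem~3.3]{Scholze}. For Cohen and Jensen reals, additive relations between subproducts are also what is at stake in the Hamel basis constructions of \cite{BSWY} and \cite{KS}.

\begin{prop}\label{prop:descent}
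Let $H$ be generic over $V[G]$ for a forcing notion in $V$. Suppose that a real $z\in V[G]$ equals $\sum_{i<n}w_i$, with reals $w_i\in V[G_{-i}][H]$. Then $z=\sum_{i<n}u_i$ for some reals $u_i\in V[G_{-i}]$.
\end{prop}

\begin{proof}
Fix a $\PP$-name $\dot z$ for $z$, and names $\dot w_i$ for $w_i$ that do not involve the factor $\PP_i$. Choose $(p,s)\in G\times H$ forcing $\dot z=\sum_i\dot w_i$, and such that $p\Vdash|\dot z|\leq M$ for some integer $M>0$.

Given a $2$-grid below $p$, add a further generic $H'$ containing $s$. Then $z^h=\sum_i\dot w_i^{G^h_{-i}\times H'}$ for every $h$, and the $i$-th summand does not depend on $h(i)$. So the mixed difference of $\dot z$ is $0$. Restricting each $\PP_i$ below $p_i$, we may therefore assume that $\Vdash|\dot z|\leq M$ and $\Vdash\Delta\dot z=0$.

Lemma~\ref{lem:approx}, with $\varepsilon=M/(2C_n)$, gives a split name of size at most $C_nM$ that is within $M/2$ of $\dot z$. The remainder again has mixed difference $0$, so the step can be repeated. In this way we obtain, in $V$, $\PP_{-i}$-names $\dot u_{i,l}$ for $i<n$ and $l\in\omega$, such that it is forced that
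$$|\dot u_{i,l}|\leq 2^{-l}C_nM\qquad\text{and}\qquad\Big|\dot z-\sum_{j\leq l}\sum_{i<n}\dot u_{i,j}\Big|\leq2^{-l-1}M.$$
The series $u_i=\sum_l\dot u_{i,l}^{G_{-i}}$ converges in $V[G_{-i}]$, and $z=\sum_iu_i$.
\end{proof}

\begin{prop}\label{prop:schanuel}
If $z_1,\dots,z_k\in\R^{V[G]}$ are $\Q$-linearly independent modulo $L$, then $\td(z_1,\dots,z_k,e^{z_1},\dots,e^{z_k}/K)\geq k$.
\end{prop}

\begin{proof}
Let $d$ be this transcendence degree. Apply Lemma~\ref{lem:count} to algebraic closure and the $2k$ reals $z_l,e^{z_l}$, obtaining $p$ and $c$. We may assume that $p$ forces the $\dot z_l$ to be linearly independent modulo $L$. Consider an $m$-grid below $p$ with $m>c$.

We claim that the $km^n$ reals $z_l^h$ are linearly independent modulo $\R^V$. Suppose that $\sum_hy_h\in\R^V$, where $y_h=\sum_l\lambda_{h,l}z_l^h$ and $\lambda_{h,l}\in\Q$. Fix $h$. By \eqref{eq:other}, every $y_{h'}$ with $h'\neq h$ lies in one of the models $V[G^h_{-i}][H^h]$, $i<n$. So $y_h$ is a sum of reals from these models. By Proposition~\ref{prop:descent}, it is a sum of reals from the models $V[G^h_{-i}]$. Since $p\in G^h$, all $\lambda_{h,l}$ vanish. This proves the claim.

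Lemma~\ref{lem:ax} and the choice of $p$ now give
$$km^n\leq\td\big(\{z_l^h,\exp(z_l^h) : 1\leq l\leq k,\ h\colon n\to m\}/\R^V\big)\leq dm^n+cm^{n-1}.$$
Hence $k\leq d$.
\end{proof}

\section{Any family of subproducts}

We return to the general setting of the introduction. For a Polish space $X$ coded in $V$, we let $S_\A$ denote $\bigcup_{a\in\A}X\cap V[G_a]$.

Algebraic relations, and dependences in a pregeometry, involve only finitely many parameters. So a counterexample to Theorem~\ref{thm:schanuel}, or to Theorem~\ref{thm:pregeometry} below, remains one for some finite non-empty subfamily of $\A$. In proving those two theorems we may thus assume that $\A$ is finite, and hence in $V$. Grouping the coordinates according to the atoms of the Boolean algebra generated by $\A$, we may assume that $I=n$ is finite. We may also close $\A$ under subsets, since this does not change $S_\A$.

List the subsets of $n$ outside $\A$ as $b_0,\dots,b_{N-1}$, in order of non-decreasing size. For $j\leq N$, let $\A_j=\A\cup\{b_l:l<j\}$, and write $S_j,L_j,K_j$ for the associated objects. Each $\A_j$ is closed under subsets, and $n\in\A_N$.

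Fix $j<N$, and let $b=b_j$, which is non-empty. Then $V[G]$ is an extension of $W_j=V[G_{n\setminus b}]$ by a product of $|b|$ forcing notions. Let $S_j',L_j',K_j'$ be the objects of Section~3 for this extension. They are built from the models
$$W_j[G_{b\setminus\{i\}}]=V[G_{-i}],\qquad i\in b.$$

\begin{lemma}\label{lem:step}
We have $S_j\subseteq S_j'$, $\ S_j'\cap V[G_b]\subseteq S_j$ and $L_j'\cap V[G_b]\subseteq L_j$.
\end{lemma}

\begin{proof}
Every $a\in\A_j$ omits some $i\in b$, which gives the first inclusion. For the other two, note that $b\setminus\{i\}\in\A_j$ for all $i\in b$. The second inclusion is then Lemma~\ref{lem:intersection}. The third is Proposition~\ref{prop:descent}, applied over $V$ to $G_b$ and $H=G_{n\setminus b}$.
\end{proof}

\begin{thm}\label{thm:pregeometry}
Let $\PP$, $G$ and $\A$ be arbitrary. Let $\cl$ be an analytic pregeometry on $X$ and $P\subseteq X$ an independent analytic set, both coded in $V$. Then in $V[G]$ the set $P\setminus S_\A$ is independent over $S_\A$.
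\end{thm}

\begin{proof}
Make the reductions above, and put $P_j=P\cap(S_{j+1}\setminus S_j)$. This set is contained in $V[G_{b_j}]$, so it is disjoint from $S_j'$ by Lemma~\ref{lem:step}. By Proposition~\ref{prop:indep} over $W_j$, it is independent over $S_j'$. In particular it is independent over the subset $S_0\cup P_0\cup\dots\cup P_{j-1}$ of $S_j'$. Hence $\bigcup_{j<N}P_j=P\setminus S_0$ is independent over $S_0$.
\end{proof}

\begin{cor}\label{cor:dichotomy}
Let $\cl$ be an analytic pregeometry in $V$ on an uncountable Polish space $X$, in which finite sets have countable closures. Then in $V[G]$ either $S_\A=X$ or $\dim(X/S_\A)=\cc$.
\end{cor}

\begin{proof}
Take $\iota\in V$ as in Lemma~\ref{lem:pregeometry}(2). If $S_\A\neq X$, some $x\in2^\omega$ lies in no $V[G_a]$, $a\in\A$. The same is then true of $\iota(x\oplus y)$ for every $y\in2^\omega$. By Theorem~\ref{thm:pregeometry}, these $\cc$ many points are independent over $S_\A$.
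\end{proof}

The corollary applies to transcendence degree in every uncountable Polish field. It also applies to exponential transcendence degree in $\R$ and $\mathbb{C}$, since exponential algebraic closure is a pregeometry \cite[Theorem~1.1]{Kirby}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Theorem~\ref{thm:pregeometry} for the range of $\nu$, by Lemma~\ref{lem:vN} and the observation following it. The second is Corollary~\ref{cor:dichotomy}. For the third, let $\A$ be countable, and suppose that for each $a\in\A$ there is a real outside $V[G_a]$. A single real coding all of them lies outside $S_\A$. The converse is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schanuel}]
Make the reductions above. Let $Z$ be the $\Q$-span of $z_1,\dots,z_k$, and put $Z_j=Z\cap L_j$. Then $Z_0=\{0\}$ and $Z_N=Z$. The field $F_j=K_0(Z_j\cup\exp[Z_j])$ is contained in $K_j$. Since $F_N$ is algebraic over $K_0(z_1,\dots,z_k,e^{z_1},\dots,e^{z_k})$, it is enough to prove that
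$$\td(F_{j+1}/F_j)\geq\dim_\Q(Z_{j+1}/Z_j)\qquad\text{for each }j<N.$$

Let $y_1,\dots,y_r$ be a basis of $Z_{j+1}$ modulo $Z_j$. These reals are linearly independent modulo $L_j$. Write $y_l=w_l+y_l'$ with $w_l\in L_j$ and $y_l'\in V[G_{b_j}]$. The $y_l'$ are linearly independent modulo $L_j$, and so also modulo $L_j'$, by Lemma~\ref{lem:step}. Proposition~\ref{prop:schanuel} over $W_j$ shows that the reals $y_l',e^{y_l'}$ have transcendence degree at least $r$ over $K_j'$.

Now $w_l$ and $e^{w_l}$ belong to $K_j\subseteq K_j'$. So the reals $y_l,e^{y_l}$ also have transcendence degree at least $r$ over $K_j'$, and therefore over its subfield $F_j$. They lie in $F_{j+1}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Let $\rho=r_0\cdots r_{n-1}$, which belongs to $K_\A$. We first show that $\rho\notin L_\A$; for $n=2$ this is \cite[Theorem~1.3]{Schilhan}. Suppose otherwise, and fix $\PP_i$-names $\dot r_i$ for the $r_i$. Some $p\in G$ forces that each $\dot r_i$ is new and that their product is a sum of $\PP_{-i}$-names. In a $2$-grid below $p$, the mixed difference of the product therefore vanishes. But it equals
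$$\prod_{i<n}\big(\dot r_i^{G_i^0}-\dot r_i^{G_i^1}\big),$$
and each factor is non-zero by Lemma~\ref{lem:intersection}.

Since $L_\A$ is a vector space over $\R^V$, the reals $t\rho$, $t\in T$, are $\Q$-linearly independent modulo $L_\A$. They all lie in $K_\A$, so Theorem~\ref{thm:schanuel} applies and gives the result.
\end{proof}

\section{Random reals}

Mutually random reals are not generic for a product of forcing notions, but they have the properties that we used. Call $G\in(2^\omega)^I$ \emph{random} over $V$ if it avoids all Baire sets coded in $V$ that are null for the product measure. Let $G_a=G\restriction a$. Recall that $G_a$ is random over $V[G_{I\setminus a}]$, and that each real of $V[G_a]$ is the value at $G_a$ of a Baire function from $V$ (see \cite{Kunen}).

\begin{thm}\label{thm:random}
Theorems~\ref{thm:main}, \ref{thm:schanuel} and~\ref{thm:pregeometry} and Corollaries~\ref{cor:exp} and~\ref{cor:dichotomy} also hold when $G$ is random over $V$.
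\end{thm}

\begin{proof}
After grouping coordinates, $G$ is a random point of a finite product $\prod_{i<n}\Omega_i$ of powers of $2^\omega$. We write $\mu$ for all the measures involved. Conditions are now Baire sets $A$ of positive measure, and names are Baire functions. An $m$-grid below $A$ is a random point of $\prod_{i<n}\Omega_i^m$ such that $G^h\in A$ for all $h$. The proofs in Sections~3 and~4 go through once the following three facts are checked. Lemma~\ref{lem:approx} is not needed, as it served only to prove the third.

\emph{Lemma~\ref{lem:intersection} holds.} As before, we may assume that $a$ and $b$ are disjoint. Suppose that $f(G_a)=g(G_b)$. By Fubini's theorem, the set of pairs $(x,y)$ such that $f(x)=g(y)$ and $g(y)$ is not an atom of the distribution of $f$ is null. So the common value is one of the countably many atoms, all of which are in $V$.

\emph{There are $m$-grids below every condition.} This is the usual convexity argument for finding boxes in dense sets, as in \cite{Erdos}. For $A\subseteq\Omega\times\Omega'$, the set of $(x_0,\dots,x_{m-1},y)$ with $(x_j,y)\in A$ for all $j$ has measure $\int\mu(A^y)^m\,d\mu(y)\geq\mu(A)^m$. Apply this to the $n$ coordinates in turn. The set of points of $\prod_i\Omega_i^m$ with $G^h\in A$ for all $h$ then has measure at least $\mu(A)^{m^n}>0$.

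\emph{Proposition~\ref{prop:descent} holds when $(G,H)$ is random.} Suppose that $z=f(G)=\sum_ig_i(G_{-i},H)$. Let $E$ be the set of $(x,y)$ with $f(x)=\sum_ig_i(x_{-i},y)$. In $V$, choose countably many points $y_l$ so that the union $B$ of the sections $E^{y_l}$ has the largest possible measure. Then $E^y\setminus B$ is null for every $y$, so $\{(x,y)\in E:x\notin B\}$ is null. Hence $G\in B$, and $z=\sum_ig_i(G_{-i},y_l)$ for some $l$.
\end{proof}

Some independence between the intermediate models is necessary. Without it, even their sum can exhaust the reals. The example below iterates the well-known trick of translating a generic real.

\begin{prop}
Assume CH. There are sequences $\bar u$ and $\bar v$ of length $\omega_1$, each random over $V$, such that in $V[\bar u,\bar v]$ neither $V[\bar u]$ nor $V[\bar v]$ contains all reals, but $\R=\R^{V[\bar u]}+\R^{V[\bar v]}$.
\end{prop}

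\begin{proof}
We use $\T=\R/\mathbb{Z}$, with Haar measure, in place of $2^\omega$. Let $(c,\bar u)\in\T\times\T^{\omega_1}$ be random over $V$. Every point of $\T$ in $V[c,\bar u]$ is the value of a ground model Borel function at $(c,\bar u\restriction\beta)$, for some $\beta<\omega_1$. By CH, there is in $V$ a sequence of Borel functions $f_\alpha\colon\T\times\T^\alpha\to\T$, $\alpha<\omega_1$, such that every such point equals $f_\alpha(c,\bar u\restriction\alpha)$ for some $\alpha$. Put
$$v_\alpha=f_\alpha(c,\bar u\restriction\alpha)-u_\alpha.$$

Conditionally on $c$ and $\bar u\restriction\alpha$, the variable $v_\alpha$ is uniformly distributed, while $\bar v\restriction\alpha$ is determined. So the map $(c,\bar u)\mapsto(c,\bar v)$ preserves all finite-dimensional distributions, and hence the product measure. Therefore $(c,\bar v)$ is also random over $V$, and $c$ belongs to neither $V[\bar u]$ nor $V[\bar v]$. On the other hand, every point of $\T$ in $V[c,\bar u]$ is of the form $u_\alpha+v_\alpha$. This applies to $c$ itself, so $V[\bar u,\bar v]=V[c,\bar u]$, and the proposition follows.
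\end{proof}

\begin{remark}
We do not know whether Proposition~\ref{prop:descent} has an algebraic counterpart for arbitrary forcing notions. If a real of $V[G]$ is algebraic over the field generated by the reals of the models $V[G_{-i}][H]$, must it be algebraic over the field generated by the reals of the models $V[G_{-i}]$?
\end{remark}

\end{document}
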